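\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\rk}{rk}

\title[A Positive Product Formula]{A Positive Product Formula for Bessel Functions of Type A with Large Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bessel functions; product formula; Horn's problem; $\beta$-addition; Bethe ansatz}
\subjclass[2020]{33C67, 43A62, 60B20, 17B67}

\begin{document}

\begin{abstract}
The Bessel functions of type $A_{N-1}$ are conjectured to have a positive product formula for every multiplicity $k>0$. Equivalently, the $\beta$-sum of two spectra, $\beta=2k$, should be a probability measure. We prove this in every rank for all pairs of spectra outside finitely many hyperplanes and all real $k$ above a locally bounded threshold. The support of the measure is the Horn polytope, and we determine its density up to a factor $1+O(1/k)$, uniformly up to the boundary.
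\end{abstract}

\maketitle

\section{Introduction}

On a symmetric space, a product of two positive definite spherical functions is an average of spherical functions. Spherical functions have natural extensions to arbitrary root multiplicities, and a basic problem is whether this positivity extends with them. For instance, R\"osler and Voit \cite{RV} study random walks on the dual of a compact Grassmannian. Beyond the group cases, these walks exist only under a positivity assumption on linearization coefficients. Moreover, the multiplicity of the roots $e_i\pm e_j$ is confined there to $1/2,1,2$. Other values meet an obstacle already in type $A$. The polynomials of \cite{RV} degenerate to Jack polynomials \cite{RKV}, for which positive linearization is a conjecture of Stanley \cite[Conjecture 8.3]{St}. The present paper is concerned with the Mehler--Heine limit of that conjecture.

To be specific, let $N\ge2$ and $C=\{a\in\mathbb R^N:a_1\ge\dots\ge a_N\}$. Let $J_k(a,\xi)$ be the Dunkl-type Bessel function of type $A_{N-1}$ with multiplicity $k>0$ and $J_k(a,0)=1$. For $a,b\in C$ there is a compactly supported symmetric distribution $\delta_a*_k\delta_b$ with
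\begin{equation}\label{product}
J_k(a,\xi)J_k(b,\xi)=\int_C J_k(c,\xi)\,d(\delta_a*_k\delta_b)(c),\qquad \xi\in\mathbb C^N .
\end{equation}
It is conjectured to be a probability measure; see \cite{R} and \cite[Section 2]{GM}. For $k=1/2,1,2$ it is the law of the spectrum of $A+UBU^*$, where $A,B$ are real, complex or quaternionic Hermitian matrices with spectra $a,b$ and $U$ is Haar distributed. Its support is then the Horn polytope $\mathrm{Horn}(a,b)$.

We call $(a,b)$ \emph{generic} if $a$ and $b$ are strictly decreasing and
\[
\frac1{|I|}\Big(\sum_{i\in I}a_i+\sum_{j\in J}b_j\Big)\ne\frac1{|I'|}\Big(\sum_{i\in I'}a_i+\sum_{j\in J'}b_j\Big)
\]
whenever $|I|=|J|>0$, $|I'|=|J'|>0$ and $I\cap I'=J\cap J'=\emptyset$. This excludes finitely many hyperplanes. Our main result, Theorem \ref{main}, has the following consequence.

\begin{Theorem}\label{intro}
Let $N\ge2$ and let $\mathcal K$ be a compact set of generic pairs. There is a $k_0$ such that for all real $k\ge k_0$ and all $(a,b)\in\mathcal K$, the distribution $\delta_a*_k\delta_b$ is a probability measure with support $\mathrm{Horn}(a,b)$. On this polytope it has a density
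\[
c_{N,k}\,h(a,b,c)\,g(a,b,c)^k\,\big(1+O(1/k)\big).
\]
Here $c_{N,k}>0$, the semialgebraic functions $g,h$ are positive almost everywhere and independent of $k$, and the error is uniform in $(a,b)\in\mathcal K$ and $c$.
\end{Theorem}

The theorem does not settle the whole conjecture. We have no explicit value for $k_0$, and we do not prove that $k_0$ stays bounded near the excluded hyperplanes, as a hypergroup structure on $C$ would require.

Apart from the group cases, the literature contains positive formulas for $N=2$, for radial test functions \cite{R}, and for a summand of rank one \cite{Am}. Mergny \cite{Me} recently proved positivity of the limiting convolution for $N\to\infty$ with $kN$ fixed. For $k\to\infty$, Gorin and Marcus \cite{GM} showed that the moments of $\delta_a*_k\delta_b$ tend to those of a point mass, which leaves the sign open.

In Section \ref{S2} we write the density as a hypergeometric integral of Schechtman--Varchenko type \cite{SV}. It is governed by the dynamical equations of \cite{FMTV}, whose coefficients are real symmetric matrices. In Section \ref{S3} we show that saddle point expansions of this integral remain bounded under all degenerations that occur. Here we use the reproduction procedure of Mukhin and Varchenko \cite{MV1,MV3}, their norm formula \cite{MV2,V}, and the idea from \cite{MTV} that symmetry forces critical points to be real. In Section \ref{S4} we take $k$ on a vertical line, where the equations are nearly unitary, and find that exactly one saddle point contributes. The Phragm\'en--Lindel\"of principle then leads back to real $k$.

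\section{An integral representation of the product kernel}\label{S2}

\subsection{Master functions}
Fix a quiver without oriented cycles. Let $\alpha_v$ and $e_v$ be the simple roots and Chevalley generators of its Kac--Moody algebra, and put $m_{vw}=-(\alpha_v,\alpha_w)$. Thus $m_{vv}=-2$, and $m_{vw}$ counts the arrows between $v\ne w$.

For $d=\sum d_v\alpha_v$ let $V=\{1,\dots,n\}$ be a set of \emph{particles}, $d_v$ of them of type $v$. We number them so that equal types are consecutive and arrows point to larger numbers, and we use a particle as an index in place of its type. Let $G$ be the group of type-preserving permutations. The \emph{charge} of $I\subseteq V$ is $\gamma_I=\sum_{i\in I}\alpha_i$. Put $D=\sum_{i<j}m_{ij}$ and $t_{ij}=t_i-t_j$.

For $\theta\in\mathbb R^n$ write $\theta(I)=\sum_{i\in I}\theta_i$, and assume $\theta(V)=0$. We call $\theta$ \emph{central} if it is $G$-invariant, and \emph{non-resonant} if $\theta(I)\ne0$ for $\emptyset\ne I\ne V$. The master function
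\[
S(t)=\langle\theta,t\rangle-\sum_{i<j}m_{ij}\log t_{ij}
\]
is considered modulo translations. Its Hessian determinant, with one variable fixed, is denoted by $H$.

Let $\mathcal A$ be the span of the functions $\prod_{ij\in T}t_{ij}^{-1}$, where $T$ runs through the trees with vertex set $V$. For $f\in\mathcal A$ put
\[
f^{(I)}=\lim_{R\to\infty}Rf(t+R\mathbf 1_I),\qquad b_I=\sum_{i\in I,\,j\notin I}\frac{m_{ij}}{t_{ij}} .
\]
If $\eta(V)=0$, expansion of $\langle\eta,t\rangle$ along the edges of a tree gives
\begin{equation}\label{cut}
\langle\eta,t\rangle f=\sum_{\{I,I^c\}}\eta(I)f^{(I)} .
\end{equation}
The $G$-invariant function
\[
\omega=\omega_V=\sum_{\sigma\in S_n}\frac{e_{\sigma_1}\cdots e_{\sigma_n}}{t_{\sigma_1\sigma_2}\cdots t_{\sigma_{n-1}\sigma_n}}
\quad\text{satisfies}\quad \omega^{(I)}=[\omega_I,\omega_{I^c}].
\]
By \eqref{cut} and induction, its values span the root space of $d$. In particular, $\omega=0$ unless $d$ is a root. By symmetry, $\omega$ has no poles between particles of equal type. The contravariant form is positive definite on the real form of each root space \cite[Theorem 11.7]{Kac}, and
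\begin{equation}\label{gram}
\langle\omega(t),\omega(t')\rangle=\sum_{g\in G}B_V(t,gt'),\qquad
B_V(t,t'):=\sum_T\prod_{ij\in T}\frac{m_{ij}}{t_{ij}t'_{ij}} .
\end{equation}
Indeed, \cite[Section 6]{SV} (see also \cite{V}) gives this identity for the Shapovalov form of a Verma module of highest weight $\lambda$, with one more particle fixed at a point $z$. As $z\to\infty$, its two sides are asymptotic to $(\lambda,d)z^{-2}$ times those of \eqref{gram}.

Let $\mathcal R_V$ be the span of the functions $B_V(\cdot,t')$. Its $G$-invariant elements are the components of $\omega$. If we contract a set $I$ by putting $t_i=u+\rho x_i$ for $i\in I$, then $\omega=O(\rho^{1-|I|})$. The leading coefficient is a symmetric element of $\mathcal R_I$ as a function of $x$. Hence
\begin{equation}\label{serre}
\text{the coefficient of $\rho^{1-|I|}$ in $\omega$ vanishes unless $\gamma_I$ is a root.}
\end{equation}

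We write $f\equiv f'$ if $f-f'$ is a linear combination of terms $(\theta(I)-b_I)h$, where $h$ is a product of factors $t_{ij}^{-1}$ none of which joins $I$ to $I^c$. Such a term, multiplied by $e^{kS}$, is a derivative.

\begin{Lemma}\label{algebra}
Let $\theta$ be central, and non-resonant in {\rm(1)} and {\rm(2)}.
\begin{enumerate}
\item There are real symmetric matrices $L_\gamma=L_{d-\gamma}$, zero unless $\gamma$ and $d-\gamma$ are roots, such that for central $\eta$
\[
\langle\eta,t\rangle\,\omega\equiv\sum_{\{\gamma,d-\gamma\}}\frac{\eta(\gamma)}{\theta(\gamma)}L_\gamma\,\omega .
\]
The matrices on the right commute for different $\eta$.
\item There is a vector $\Omega(\theta)$, polynomial in the $1/\theta(I)$, with $1\equiv\langle\Omega(\theta),\omega\rangle$.
\item Let $t$ be a critical point of $S$ with distinct coordinates and $H\ne0$. Then $\bar t\in Gt$ up to translation, and $H=\|\omega(t)\|^2>0$.
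\end{enumerate}
\end{Lemma}

\begin{proof}
(3) By the matrix-tree theorem, $B_V(t,t')$ is the reduced determinant of the Laplacian with weights $m_{ij}/(t_{ij}t'_{ij})$. If $t,t'$ are critical, then $t-t'$ lies in its kernel. So \eqref{gram} equals $H$ if $t'\in Gt$ up to translation, and $0$ otherwise. Thus $\omega(t)\ne0$, and the choice $t'=\bar t$ proves the claim.

(1) We have $B_V^{(I)}(t,t')=B_IB_{I^c}b_I(t')$, so $b_I(t)B_V^{(I)}(t,t')$ is symmetric in $t,t'$. By \eqref{gram} it follows that $\sum_{\gamma_I=\gamma}b_I\omega^{(I)}=L_\gamma\omega$ with a symmetric $L_\gamma$. Now use \eqref{cut}.

It remains to see that the operators $f\mapsto\sum\eta(I)\theta(I)^{-1}b_If^{(I)}$ on $\mathcal A$ commute. This is a polynomial identity in the $m_{ij}$, so we may take them all positive. Then each of the $(n-1)!=\dim\mathcal A$ orderings of $V$ along which $\theta$ has positive partial sums carries a real critical point. The evaluations at these points are common eigenvectors, and they are independent since they are orthogonal for $B_V$.

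(2) The formula for $B_V^{(I)}$, applied in $t'$, shows that $b_I\mathcal R_I\mathcal R_{I^c}\subseteq\mathcal R_V$. Let $h\in\mathcal R_{I_1}\cdots\mathcal R_{I_r}$ for a partition of $V$ with $r\ge2$ parts. Then $h\equiv b_{I_1}h/\theta(I_1)$, which is a sum of such products with $r-1$ parts. Start with $h=1$, iterate, and symmetrize.
\end{proof}

\subsection{Hypergeometric integrals}
For complex $\kappa=(\kappa_{ij})_{i<j}$ let $P_\kappa$ be the image of the distribution $\bigotimes_{i<j}(x_{ij})_+^{\kappa_{ij}-1}/\Gamma(\kappa_{ij})$ under the map $x\mapsto\theta=\sum x_{ij}(\mathbf 1_i-\mathbf 1_j)$, which is proper on its support. We think of $x$ as a flow. The Laplace transform of $P_\kappa$ is $\prod t_{ij}^{-\kappa_{ij}}$. For a polynomial $f$ in the $t_{ij}^{-1}$, let $P_\kappa[f]$ have Laplace transform $f\prod t_{ij}^{-\kappa_{ij}}$. For central non-resonant $\theta$ put
\[
Z_d=\frac{P_{km}[1]}{[d]!},\qquad \Psi_d=\frac{P_{km}[\omega]}{[d]!},\qquad [d]!=\prod_v\prod_{j=1}^{d_v}\frac{\sin\pi jk}{\sin\pi k}.
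\]

\begin{Lemma}\label{growth}
$Z_d$ and $\Psi_d$ are smooth in $\theta$ and holomorphic for $\Ree k>0$, and
\begin{equation}\label{ode}
d\Psi_d=k\sum L_\gamma\,d\log\theta(\gamma)\,\Psi_d,\qquad Z_d=k^{n-1}\langle\Omega,\Psi_d\rangle .
\end{equation}
For fixed $\theta$, the function $k^{kD}\Psi_d$ has exponential type in $\Ree k\ge1$.
\end{Lemma}

\begin{proof}
A nonnegative flow over a non-resonant $\theta$ is positive on some spanning tree. Near it, $\theta$ and the flows off the tree are coordinates. A partition of unity shows that $P_\kappa$ is smooth at $\theta$ and entire in $\kappa$.

Let $M$ be a large multiple of $|k|$. Choose the partition with derivatives of order $j=O(M)$ bounded by $(\mathrm{const}\cdot M)^j$ \cite[Section 1.4]{Ho}, and integrate by parts $M$ times in each coordinate. Since $|1/\Gamma(z)|\le e^{O(M)}M^{-\Ree z}$ for $z=O(M)$, we get $|P_{km}[\omega]|\le e^{O(|k|)}|k|^{-D\Ree k}$.

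In the inverse Laplace transform, move the variables of each type to one vertical line. Symmetrization over $G$ then replaces the factors $t_{ij}^{2k}$ for equal types by $|t_{ij}|^{2k}$ and produces the constant $[d]!/|G|$. Hence the symmetrized distributions are divisible by $[d]!$. The growth bound persists after division, by the maximum principle. Finally, \eqref{ode} follows from Lemma \ref{algebra}, because $\theta(I)P_{km}[h]=kP_{km}[b_Ih]$ for $h$ as in the definition of $\equiv$.
\end{proof}

\subsection{The star quiver}
The star has vertices $(\ell,j)$, $\ell=1,2,3$, $1\le j\le N$, and arrows $(\ell,j)\to(\ell,j+1)$. The three vertices $(\ell,N)$ are identified to a centre $\circ$. A charge $\gamma$ has the \emph{rank} $\rk\gamma=\gamma_\circ$ and the \emph{increments} $\mu^\ell_j(\gamma)=\gamma_{\ell,j}-\gamma_{\ell,j-1}$, where $\gamma_{\ell,0}=0$. A triple $a^1,a^2,a^3\in C$ defines
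\[
\theta_{\ell,j}=a^\ell_j-a^\ell_{j+1}\quad(j<N),\qquad \theta_\circ=a^1_N+a^2_N+a^3_N .
\]
Then
\begin{equation}\label{form}
\theta(\gamma)=\sum_\ell\langle a^\ell,\mu^\ell(\gamma)\rangle,\qquad
(\gamma,\gamma')=\sum_\ell\langle\mu^\ell(\gamma),\mu^\ell(\gamma')\rangle-\rk\gamma\,\rk\gamma' .
\end{equation}

A \emph{block} is a nonzero charge $d$ with all increments in $\{0,1\}$. It selects $\rk d$ entries of each $a^\ell$. Let $\mathcal T_d$ be the cone of strictly decreasing triples with $\theta(d)=0$. Let $\mathcal H_d\subseteq\mathcal T_d$ be the convex cone on which the selected entries are the spectra of three Hermitian matrices with sum zero.

The reflections of a leg permute its increments, so roots of positive rank have nonnegative increments. On $\mathcal T_d$, equation \eqref{ode} is therefore singular only along the \emph{walls} $\theta(\gamma)=0$, where $d=\gamma+\gamma'$ is a sum of two blocks. For a wall put
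\[
E_+=\sum_{v\to w}\gamma_v\gamma'_w-\sum_v\gamma_v\gamma'_v,
\]
define $E_-$ by exchanging $\gamma$ and $\gamma'$, and let $E=E_++E_-=\rk\gamma\,\rk\gamma'$. A general point of the wall is \emph{active} if it lies in $\mathcal H_\gamma\cap\mathcal H_{\gamma'}$, and hence in $\mathcal H_d$.

We use the following standard facts. General boundary points of $\mathcal H_d$ in $\mathcal T_d$ are active. At an active point $E_\pm\ge0$, and $\mathcal H_d$ contains the nearby points with $\pm\theta(\gamma)>0$ if and only if $E_\pm>0$. Indeed, $\mathcal H_d$ is the set of $\theta$ admitting a semistable representation of dimension $d$ \cite{Ki,CG}. At an active point, the $E_\pm$ are the dimensions of the two Ext groups between stable representations of dimensions $\gamma,\gamma'$. A nonsplit extension is stable on the corresponding side. If the Ext group vanishes, every representation has a subrepresentation that destabilizes it on that side \cite{Sc}.

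\begin{Proposition}\label{kernel}
Let $d$ be the block of rank $N$, let $k>1$ and $\Delta(a)=\prod_{i<j}(a_i-a_j)$. For non-resonant $\theta\in\mathcal T_d$,
\[
Z_d(\theta)=c_k\prod_{\ell=1}^3\Delta(a^\ell)^{2k-1}\int_{\sum\xi_i=0}\ \prod_{\ell=1}^3J_k(a^\ell,i\xi)\,|\Delta(\xi)|^{2k}d\xi
\]
with a constant $c_k>0$.
\end{Proposition}

\begin{proof}
For strictly decreasing $a$ and real $\xi$, Langen \cite[Theorem 2.2]{L} proved
\begin{equation}\label{langen}
|J_k(a,i\xi)|\le\mathrm{const}\cdot\prod_{i<j}(1+|\xi_i-\xi_j|)^{-k}.
\end{equation}
For $x\in\mathbb C^j$, $y\in\mathbb C^{j+1}$ with $\Ree x_i>\Ree y_l$ we have
\[
\int_{\mathbb R_+^j}J_k(\lambda,-x)J_k((\lambda,0),y)\prod_i\lambda_i^{2k-1}|\Delta(\lambda)|^{2k}d\lambda=\mathrm{const}\cdot\prod_{i,l}(x_i-y_l)^{-k}.
\]
To see this, expand the second factor in Jack polynomials, apply Macdonald's formula for their Laplace transform \cite{BF,BR}, and sum by the Cauchy identity. We invert this Dunkl transform \cite{dJ} at $\lambda_i=a_i-a_{j+1}$. With $F_j(x)=\Delta(a_1,\dots,a_j)^{2k-1}J_k((a_i-a_j)_{i\le j},x)$ the result is
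\[
\int e^{(a_j-a_{j+1})\sum x_i}F_j(x)\prod_{i,l}(x_i-y_l)^{-k}|\Delta(x)|^{2k}\,|dx|=\mathrm{const}\cdot F_{j+1}(y).
\]
The $x_i$ run over a vertical line, and the constant is positive. Now invert the Laplace transform of $P_{km}$ one vertex at a time, starting at the ends of the legs. Each step converges absolutely by \eqref{langen}, and the last one gives the stated integral.
\end{proof}

\subsection{Crossing a wall}

\begin{Proposition}\label{wall}
Let $d$ be a block, and let $\theta^0+s\eta$ be a segment in $\mathcal T_d$ which is non-resonant for $s\ne0$.
\begin{enumerate}
\item If $\theta^0$ lies on no wall, then $\Psi_d$ continues across $s=0$ as a solution of \eqref{ode}.
\item Let $\theta^0$ be a general point of a wall and $\eta(\gamma)=1$. For small $k\neq0$ and $s\to\pm0$,
\[
\Psi_d=v_0\pm\frac{\sin\pi kE_\pm}{\sin\pi kE}\,\frac{|s|^{kE}}{\Gamma(kE+1)}\,[\Psi_\gamma,\Psi_{\gamma'}](\theta^0)+O\big(|s|^{1/2}\big),
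\]
with the same vector $v_0=v_0(k)$ on both sides.
\item $\Psi_d=0$ outside $\mathcal H_d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We keep $\omega$ fixed and first take all $\kappa_{ij}$ small and positive. Then $P_\kappa[f]$ is locally bounded for $f\in\mathcal A$. By \eqref{cut}, $\partial_\eta P_\kappa[\omega]=\sum\eta(I)P_\kappa[\omega^{(I)}]$ for every $\eta$, central or not. Only splittings into two roots contribute. A term with $\theta^0(I)\ne0$ is bounded, since $\theta(I)P_\kappa[\omega^{(I)}]=P_\kappa[f]$ with components of $f$ in $\mathcal A$. So in case (1), $P_\kappa[\omega]$ is Lipschitz near $\theta^0$ in all directions.

In case (2) there remain the sets $I$ of charge $\gamma$. Let $\kappa_+$ and $\kappa_-$ be the total weights of the edges leaving and entering $I$, and $\kappa_I=\kappa_++\kappa_-$. Then $P_\kappa[\omega^{(I)}]$ is an integral over the flows on these edges with net value $s$. The integrand $[P_\kappa[\omega_I],P_\kappa[\omega_{I^c}]]$ is bounded, compactly supported, and Lipschitz at the zero flow by the previous paragraph. Freezing it there costs $O(1)$ and leaves a beta integral, equal to $|s|^{\kappa_I-1}\sin(\pi\kappa_\pm)/(\Gamma(\kappa_I)\sin\pi\kappa_I)$. Thus, up to $O(s)$,
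\begin{equation}\label{kappa}
P_\kappa[\omega]=P_\kappa[\omega](\theta^0)\pm\sum_{\gamma_I=\gamma}\frac{\sin\pi\kappa_\pm}{\sin\pi\kappa_I}\frac{|s|^{\kappa_I}}{\Gamma(\kappa_I+1)}\big[P_\kappa[\omega_I],P_\kappa[\omega_{I^c}]\big](\theta^0).
\end{equation}
In case (1) the sum is empty.

The functions $P_\kappa[f]$, $f\in\mathcal A$, satisfy a Fuchsian system in $s$ whose coefficients are linear in $\kappa$. For small complex $\kappa$ the solution is $(1+O(s))|s|^{R(\kappa)}w_\pm(\kappa)$, with residue $R(\kappa)$ and holomorphic $w_\pm$. For positive $\kappa$ the leading part of $P_\kappa[\omega]$ must be the right side of \eqref{kappa}. In case (1) it follows that $P_\kappa[\omega](\theta^0)$ continues holomorphically to small $\kappa$ as a two-sided limit. This proves (1). Applying it to $I$ and $I^c$, we can continue \eqref{kappa} in case (2) to $\kappa=km$. There $\kappa_I=kE$, and the $q$-binomial theorem gives
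\[
\sum_{\gamma_I=\gamma}\sin\pi\kappa_\pm=\frac{[d]!}{[\gamma]!\,[\gamma']!}\sin\pi kE_\pm .
\]
This proves (2).

We prove (3) by induction on $\rk d$. For rank one, $\mathcal H_d=\mathcal T_d$. Take a general triple outside $\mathcal H_d$, shifted so that the selected entries of each $a^\ell$ have sum zero. A separating linear form is negative on one of the three components, say $a^1$. So $(a^1,\epsilon a^2,\epsilon a^3)\notin\mathcal H_d$ for $0<\epsilon\le1$. This path meets no active point, so $\Psi_d$ is continuous along it by (1), (2) and induction. For small imaginary $k$ its norm is constant by \eqref{ode}.

Let $I$ consist of the particles of the centre and the first leg. The flows on the other two legs are $O(\epsilon)$, and $\theta$ tends to a non-resonant parameter for $I$. By homogeneity, a tree in $\omega$ with $p$ edges meeting $I^c$ contributes $O(\epsilon^{p-|I^c|})$. The trees with $p=|I^c|$ are those that restrict to a spanning tree of $I$. Their leading terms cancel by \eqref{serre}, since $\gamma_I$ is not a root when $\rk d\ge2$. Hence $\Psi_d\to0$, and so $\Psi_d=0$.
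\end{proof}

\section{Critical points of the master function}\label{S3}

At a nondegenerate critical point, the formal Gaussian expansion of the integral $(2\pi i)^{1-n}\int fe^{kS}dt$ has the form
\[
(2\pi k)^{(1-n)/2}e^{kS}H^{-1/2}\sum_{j\ge0}A_j[f]k^{-j},\qquad A_0[f]=f .
\]
Here $H^{3j}A_j[f]$ is a polynomial in the derivatives of $f$ and the derivatives of $S$ of order at least two. We need to control these coefficients when particles collide or escape.

\subsection{Collisions}
We describe a configuration by the monic polynomials $Q_v$ whose roots are the $t_i$ of type $v$. It is \emph{simple} if all $n$ roots are distinct. Given holomorphic \emph{potentials} $W_v$, a simple configuration is \emph{critical} if
\begin{equation}\label{bethe}
W_i'(t_i)=\sum_{j\ne i}m_{ij}/t_{ij},\qquad i\in V .
\end{equation}
Equivalently, the functions $T_v=e^{-W_v}\prod_wQ_w^{m_{vw}}$ have no residues.

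A \emph{critical family} is a holomorphic family of pairs $(Q,W)$ over a connected manifold which is simple and critical on a dense open set. A \emph{phase} for it is a function $S=U-\sum m_{ij}\log t_{ij}$ having the simple members as critical points, where $U$ is translation invariant and holomorphic in the parameter and in the coefficients of $Q$.

Suppose that the particles of a set $I$, and no others, meet at $u$. Multiply \eqref{bethe} by $t_i-u$, sum over $I$ and pass to the limit. This gives $(\gamma_I,\gamma_I)=2|I|$, so
\begin{equation}\label{virial}
(\gamma_I,\alpha_v)\ge2\quad\text{for some }v .
\end{equation}

We use a local form of the reproduction procedure of \cite{MV1}. On a disc let $F$ be a primitive of $T_v$. Then $Q_vF$ is holomorphic, by continuity also for members that are not simple. The \emph{pencil at $v$} replaces each $T_w$ by $T_w(1+sF)^{m_{vw}}$ for small $s$. The new particles of type $v$ are the zeros of $Q_v(1+sF)$, and the remaining unit is absorbed in the potentials.

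The result is again a critical family. In fact $T_v/(1+sF)^2$ is a derivative, and $F'$ vanishes at the particles of types adjacent to $v$. A phase extends to this family by adding a linear function of the coefficients of the centred polynomials. At a meeting point with $q=(\gamma_I,\alpha_v)\ge2$, the function $F$ has a pole of order $q-1$. For $s\ne0$, therefore, $q-1$ particles of type $v$ leave it for distinct new positions. If $q\le0$, no particle leaves.

\begin{Lemma}\label{holo}
For a critical family with a phase, the functions $H$, $H^{3j}A_j[1]$ and $H^{3j}A_j[\omega]$ extend holomorphically to the whole parameter space. So does the pull-back of the form $\nu=dt_{12}\wedge\dots\wedge dt_{1n}/\prod_v\Delta_v$, where $\Delta_v$ is the Vandermonde product of type $v$.
\end{Lemma}

\begin{proof}
First suppose that each collision at the given parameter involves one particle of a type $w$ and $m+1$ particles of a type $v$, where $m=m_{vw}$. We describe one collision and put the first particle at $0$. Then $1/F$ is holomorphic, and its derivative is a unit times $u^m$. Hence the local factor of $Q_v$ is $u^{m+1}-\tau h(u)$, with $\tau$ and $h$ holomorphic in the parameter, $\deg h\le m$ and $h(0)=1$. Its discriminant is a unit times $\tau^m$, and the wedge product of the differentials of its coefficients is divisible by $\tau^m$. Thus $\nu$ is regular.

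Use coordinates $t_i=\rho x_i$ with $\prod x_i$ fixed, so that $\rho^{m+1}=\tau$ and $x$ is near the $(m+1)$-th roots of unity. The terms $\log\rho$ cancel in $S$. At $\rho=0$ the dependence on $x$ is $2\log\Delta(x)$, which has a nondegenerate critical point at the roots of unity. We integrate formally over $x$. The resulting phase and amplitudes are invariant under multiplication of $\rho$ by roots of unity, and $\rho^md\rho=d\tau/(m+1)$. By \eqref{serre}, the amplitudes have poles of order at most $m$ in $\rho$. So they are holomorphic in $\tau$, as is the phase. The Hessian of the remaining integral differs from $H$ by a unit, and the claim follows.

In general we use induction on $\sum(|I|-1)$, summed over the meeting points. By \eqref{virial}, some pencil lowers this number for all small $s\ne0$. On the enlarged family our meromorphic quantities are therefore regular near a circle $|s|=s_0$. For a simple member, the pencil produces only collisions of the kind just treated, so they are regular on its whole disc $|s|\le s_0$. A nonempty polar divisor would be finite over the base and would meet every disc. Hence there is none.
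\end{proof}

\subsection{Nondegeneracy}
Let $\Lambda$ be the closure of the set of pairs $(Q,p)$, where the $p_v$ are polynomials of degree less than $d_v$ and $Q$ is simple and critical for $W_v'=p_v$. For central $\theta$ we call $Q$ a \emph{$\theta$-solution} if $(Q,\theta)\in\Lambda$.

\begin{Lemma}\label{nondeg}
Let $\theta$ be real and central, let some vertex $v_0$ have $d_{v_0}=1$, and suppose that there are finitely many $\theta$-solutions up to translation. Suppose that a critical family has $U=\langle\theta,t\rangle$ at some parameter. Then the value of $H$ there belongs to a finite set of positive numbers which depends only on the quiver, $d$ and $\theta$.
\end{Lemma}

\begin{proof}
Fix the particle of type $v_0$ at $0$, and let $\tilde\Lambda$ be the normalization of this slice of $\Lambda$. It has dimension $n-1$. By Lemma \ref{holo}, applied on a resolution, $H$ is a holomorphic function of the point of $\tilde\Lambda$ and of the second derivatives of $U$. The family lifts to $\tilde\Lambda$. It thus suffices to show that $H(x^0)>0$ for each $x^0\in\tilde\Lambda$ over $\theta$.

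For small $\zeta\in\mathbb C^{n-1}$ consider the potentials with
\[
W_v'(u)=\theta_v+\sum_{l=1}^{d_v}\frac{\zeta_{v,l}}{1-\zeta_{v,l}u}\qquad(v\ne v_0)
\]
and the map $\pi_\zeta(Q,p)=((p_v-W_v')\bmod Q_v)_{v\ne v_0}$. Near $x^0$ it is a finite covering. For fixed $(Q,p)$ it is locally invertible in $\zeta$ where the $\zeta_{v,l}$ are distinct. So for general $\zeta$, all points of $\pi_\zeta^{-1}(0)$ near $x^0$ are simple.

Let $\zeta$ be general and real. The potentials then come from particles of new types, fixed at the real points $1/\zeta_{v,l}$ and each joined to $v$ by one arrow. Replace $B_V$ by the sum over the forests with one fixed particle in each tree. By \eqref{gram}, its symmetrization is $\langle X(t),X(t')\rangle$, where $X=\sum\omega_{I_0}\otimes\omega_{I_1}\otimes\cdots$ is summed over all distributions of the moving particles among the fixed ones. Consider the component in which each new particle receives one moving particle. It is a product of permanents of matrices $\big((t_i-1/\zeta_{v,l})^{-1}\big)$, and it is nonzero for small $\zeta$. The proof of Lemma \ref{algebra}(3) now gives $H>0$ at all points of $\pi_\zeta^{-1}(0)$ near $x^0$.

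At these points $\pi_\zeta$ pulls back the volume form to $\pm H\nu$, with a fixed sign. The trace of the regular form $\nu$ is holomorphic, so $\sum1/H$ over these points is bounded as $\zeta\to0$. All its terms are positive, and $H\to H(x^0)$ in each. Therefore $H(x^0)>0$.
\end{proof}

\subsection{Degenerations}
When particles escape, groups of them act as single particles. A \emph{reduced system} consists of some vertices of the star, called \emph{light}, and some \emph{heavy} vertices. Each heavy vertex carries one particle, whose charge lies in the root lattice of the star. The numbers $-m_{vw}$, $v\ne w$, are the scalar products of the charges, and we require $m_{vw}\ge0$ if $v$ is light. A nonzero charge is \emph{good} if all its increments are nonnegative.

\begin{Lemma}\label{incr}
Consider a reduced system with good heavy charges and with $\theta_v\ge0$ at the light vertices $v\ne\circ$. If it has a $\theta$-solution of total charge $\gamma$, then $\mu^\ell_j(\gamma)\ge0$ unless $(\ell,j-1)$ is a light vertex at which $\theta$ vanishes.
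\end{Lemma}

\begin{proof}
If $j=1$ or $v=(\ell,j-1)$ is not light, every particle contributes a nonnegative amount to $\mu^\ell_j$. Otherwise $\theta_v>0$, and $T_v$ has a primitive $F=e^{-\theta_vu}\tilde Q_v/Q_v$ with $\deg\tilde Q_v=d_v-(\gamma,\alpha_v)$. Replace each $T_w$ by $T_wF^{m_{vw}}$, and do the same for nearby simple points of $\Lambda$ with nearby general primitives. This \emph{reflection} \cite{MV3} gives a solution in which $\mu^\ell_{j-1}$ and $\mu^\ell_j$ are exchanged and $\theta_{\ell,j-2}$ is increased by $\theta_v$. Induction on $j$, which uses the sign condition only at the vertices before $j$, completes the proof.
\end{proof}

Since $(\gamma,\alpha_{\ell,j-1})=\mu^\ell_{j-1}-\mu^\ell_j$, a sum $\gamma$ of such total charges is good as soon as $(\gamma,\alpha_v)\le0$ at all light $v$ with $\theta_v=0$.

\begin{Proposition}\label{arc}
Let $d$ be a block of rank at least two. Let $\theta(\epsilon)\in\mathcal T_d$ and simple critical points $t(\epsilon)$ be given by convergent Puiseux series. Suppose that the triple converges as $\epsilon\downarrow0$, and that in the limit all $a^\ell$ are strictly decreasing or $(a^1,a^2)$ is generic. Then $H\ne0$ for small $\epsilon$, and all $A_j[1]$ and $H^{-1/2}A_j[\omega]$ are bounded. If the $t_{ij}$ are bounded, $H$ has a positive limit.
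\end{Proposition}

\begin{proof}
Let $\theta^0$ be the limit. It can vanish only at vertices $(3,j)$, $j<N$. A set $I$ of at least two particles is a \emph{cluster} if its diameter is of smaller order than its distance to the other particles. Its \emph{scale} $r_I$ is the power of $\epsilon$ giving the order of the diameter, and single particles have scale $0$. The \emph{children} of $I$ are its classes of particles at mutual distance $o(r_I)$. A vertex $v$ is \emph{light for $I$} if $\theta_vr_I$ is bounded. Let $\bar t_I$ be the mean position of $I$.

\emph{Step 1: separation.} We treat the clusters one at a time, parents first. On a disc of radius comparable to $r_I$ around $I$ we have
\[
T_v=\mathrm{const}\cdot e^{-\theta_vu}(1+o(1))\prod_{i\in I}(u-t_i)^{m_{vi}}.
\]
On this disc apply the pencils at all light vertices in turn, and repeat this $n$ times. We obtain a family which is holomorphic in a root of $\epsilon$ and in a parameter $s_I$ from a polydisc. The potentials change by functions $\delta W^I$ which converge in the variable $(u-\bar t_I)/r_I$. Near the other particles we keep the $T_v$ unchanged, so there $\delta W^I=O(r_I/|u-\bar t_I|)$. We then fix a general $s_I$ and go on with the clusters of the new arc.

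Let $J$ be a child of $I$, let $\theta_vr_J\to0$ and $q=(\gamma_J,\alpha_v)>0$. The integral of $T_v$ around $J$ vanishes. If $v$ were not light, the circle of radius $1/|\theta_v|$ would give $\oint u^{-q}e^{\pm u}du=0$, which is false. So $v$ is light, and a smaller circle shows that $q\ne1$. In particular, single children are of light type. If $|J|\ge2$, the pencil at $v$ lowers $\sum(|J|-1)$, and this cannot happen after $n$ rounds. Hence every cluster $J$ of the new arc satisfies
\begin{equation}\label{anti}
(\gamma_J,\alpha_v)\le0\quad\text{whenever}\quad\theta_vr_J\to0 .
\end{equation}
For $J=V$ this follows directly from the circle of radius $1/|\theta_v|$. By the argument for \eqref{virial}, no cluster has $r_J\to0$.

\emph{Step 2: the reduced systems.} To $I$ we attach the reduced system whose light vertices are those light for $I$ and whose heavy particles are the children with at least two elements. Rescale by $r_I$, sum \eqref{bethe} over each child and let $\epsilon\to0$. This gives a critical family of the reduced system with parameter $s_I$. At $s_I=0$ its potentials are linear, with the real slopes $\bar\theta=\lim r_I\theta$.

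By Lemma \ref{incr}, \eqref{anti} and induction from the smallest clusters, all clusters have good charges. If $r_I\to\infty$, the light vertices lie on the third leg, and $\theta^0$ vanishes on all children. So on the first two legs all clusters have increments at most $1$. If the limit $a^3$ is strictly decreasing, the same holds on the third leg.

Let $\gamma,\gamma'$ be good charges on which $\theta^0$ vanishes and whose sum obeys these bounds. Then
\begin{equation}\label{neg}
(\gamma,\gamma')<0 .
\end{equation}
Indeed, by \eqref{form} this can fail only if $\mu^3(\gamma)$ and $\mu^3(\gamma')$ are concentrated at the same index $j$. Then two of the means in the definition of a generic pair equal $-a^3_j$, which is excluded. Thus each reduced system is a quiver. It has a vertex with exactly one particle: a heavy one, or one on the first leg if $r_I=1$.

\emph{Step 3: finiteness.} We claim that the reduced system of $I$ has finitely many $\bar\theta$-solutions up to translation. Otherwise they form an unbounded algebraic set. Curve selection gives an arc of simple points of its variety $\Lambda$, with diameter $R\to\infty$ and $p-\bar\theta=O(R^{-n-1})$. By \eqref{bethe}, $\bar\theta$ vanishes on each child $J$ of the whole configuration. Multiplying the summed equations by $\bar t_J$ gives
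\[
(\gamma_I,\gamma_I)=\sum_J(\gamma_J,\gamma_J).
\]

Apply the pencils at the light vertices with $\bar\theta_v=0$, at scale $R$, as in Step 1. This preserves the identity, since removing $q-1$ particles lowers $(\gamma_J,\gamma_J)$ by $2(q-1)$. Afterwards there are $r$ single light children, all of types with $\bar\theta_v=0$. Let $\chi$ be their total charge. Every other child $J$ has $(\gamma_J,\alpha_v)\le0$ at these vertices and is a union of groups converging to $\bar\theta$-solutions. So $\gamma_J$ is good, and \eqref{neg} applies to any two such children. Summing over these children only, the identity reads
\[
0=\sum_{J\ne J'}(\gamma_J,\gamma_{J'})+\sum_J(\gamma_J,\chi)+(\gamma_I,\chi)-2r .
\]
By \eqref{anti} and \eqref{neg} no term is positive. Hence $r=0$ and there is only one child, a contradiction.

Lemma \ref{nondeg} therefore applies to each reduced system at $s_I=0$.

\emph{Step 4: estimates.} On the deformed arcs we use the phase with
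\[
U=\sum_I\sum_{i\in V}\delta W^I_i(t_i-\bar t_I+\bar t_I^{\,*})+(\text{a linear function of $t$}).
\]
Here $\bar t_I^{\,*}$ is the value of $\bar t_I$ on the arc, and the linear function makes the arc critical. Each term $\delta W^I$ disappears at $s_I=0$.

Suppose first that all clusters have been treated. As coordinates take the relative positions of the children of each $I$, divided by $r_I$. The Jacobian is $\varrho=\prod_Ir_I^{n_I-1}$, where $n_I$ is the number of children. On a fixed complex polydisc, $\varrho\omega$ is bounded, and $S$ converges up to affine terms to the sum of phases of the reduced systems. If $H_I(s_I)$ are their Hessians, we obtain, with $c=1$,
\begin{equation}\label{est}
\begin{gathered}
\varrho^2H\to c\prod_{I\text{ treated}}H_I(s_I),\\
H^{3j}A_j[1]=O(\varrho^{-6j}),\qquad H^{3j}A_j[\omega]=O(\varrho^{-6j-1}).
\end{gathered}
\end{equation}

We show by backward induction that \eqref{est} holds at every earlier stage, with $\varrho$ a rational power of $\epsilon$ and with $c>0$ from a fixed countable set. Let $I$ be the cluster treated next. Then \eqref{est} holds for general $s_I$, and hence with the same $(\varrho,c)$ on a set of positive measure. By Lemma \ref{holo}, $H$ and the $H^{3j}A_j$ are Laurent series in a root of $\epsilon$ with coefficients holomorphic in $s_I$. So \eqref{est} holds for all $s_I$. At $s_I=0$ the constant becomes $cH_I(0)$. By Lemma \ref{nondeg} it is positive, and only countably many values occur, since there are only countably many reduced systems and slopes $\bar\theta$.

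For the original arc, \eqref{est} is the assertion. If the $t_{ij}$ are bounded, then $\varrho=1$.
\end{proof}

\section{A positive product formula}\label{S4}

\subsection{Formal solutions}
Let $d$ be a block. A \emph{branch} is an analytic family of simple nondegenerate critical points $t(\theta)$ over real parameters. By Lemma \ref{algebra}(3), $H>0$, and $\phi=\Ree S(t)$ satisfies $d\phi=\langle d\theta,t\rangle$. Since $\langle\theta,t\rangle=D$, the function $e^\phi=e^D\prod|t_{ij}|^{-m_{ij}}$ is algebraic. Put
\[
Y=(2\pi k)^{(n-1)/2}k^{kD}e^{-k\phi}\Psi_d,\qquad \hat Y=\sum_j\hat Y_jk^{-j}=H^{-1/2}\sum_jA_j[\omega]k^{-j}.
\]
Then $\|\hat Y_0\|=1$, and both $Y$ and $\hat Y$ satisfy
\begin{equation}\label{Y}
dY=k\Big(\sum L_\gamma\,d\log\theta(\gamma)-d\phi\Big)Y .
\end{equation}

The coefficients of an analytic saddle point expansion satisfy Gevrey bounds $M^{j+1}j!$, locally uniformly \cite[Section 2]{Sj}. For small $\delta>0$, the truncation $\hat Y^{\rm tr}=\sum_{j\le\delta|k|}\hat Y_jk^{-j}$ therefore solves \eqref{Y} up to an error which is exponentially small in $|k|$.

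Fix $\sigma\ge1$ such that $\sigma\lambda\notin\mathbb Z\setminus\{0\}$ whenever $\lambda$ is a difference of eigenvalues of an integer combination of the $L_\gamma$, for any block. This excludes countably many values. We write $Y\approx\hat Y$ if $Y-\hat Y^{\rm tr}$ is exponentially small on the line $\Ree k=\sigma$. The matrices in \eqref{Y} are real symmetric, so on this line the propagator along a real path off the walls is bounded independently of $k$. Hence the relation $Y\approx\hat Y$ propagates along a branch.

A \emph{chart} is a parametrization of a branch, or of an arc in it, by small $x_1,\dots,x_m>0$ with the following properties. The triple is holomorphic at $x=0$, and its value there is as in Proposition \ref{arc}. The coefficients of $Q$ have monomial denominators. The functions $\theta(I)$, $\prod_{i\ne j}t_{ij}$, $H^{1/2}$ and $e^\phi$ are Laurent monomials times units. In a chart, \eqref{Y} becomes
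\[
dY=k\Big(\sum R_i\frac{dx_i}{x_i}+B\Big)Y,
\]
with a holomorphic form $B$ and constant real symmetric matrices $R_i$. They commute by Lemma \ref{algebra}(1).

\begin{Lemma}\label{chart}
In a chart, the $\hat Y_j$ and $A_j[1]$ are holomorphic on a fixed polydisc, with uniform Gevrey bounds, and $R_i\hat Y(0)=0$. For $\Ree k=\sigma$ we have
\[
Y=\mathcal G(x,k)\prod_ix_i^{kR_i}\,v(k),\qquad \mathcal G(0,k)=1,\qquad \|\mathcal G^{\pm1}\|\le e^{O(|k||x|)},
\]
with $\mathcal G$ holomorphic in $x$. On a smaller polydisc, $\hat Y^{\rm tr}-\mathcal G\hat Y^{\rm tr}(0)$ is exponentially small. Moreover, $Y\approx\hat Y$ if and only if $v\approx\hat Y(0)$.
\end{Lemma}

\begin{proof}
The coefficients can have poles only along the $x_i=0$, and Proposition \ref{arc} excludes these. The Gevrey bounds hold on the distinguished boundary of a polydisc, hence inside. The residue of the equation gives $R_i\hat Y(0)=0$.

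Let $R=\sum R_i$, and let $B_l$ be the homogeneous parts of $B(\sum x_i\partial_i)$. The Frobenius recursion is $(j-k\operatorname{ad}R)\mathcal G_j=k\sum_{l\ge1}B_l\mathcal G_{j-l}$. On our line the operator on the left has an inverse of norm $O(1/j)$. The method of majorants gives the bound for $\mathcal G$, and likewise for $\mathcal G^{-1}$. The difference $\hat Y^{\rm tr}-\mathcal G\hat Y^{\rm tr}(0)$ satisfies the analogous recursion with $R$ in place of $\operatorname{ad}R$, initial value zero and an exponentially small source. So it is exponentially small for small $|x|$.

Finally, the relation $Y\approx\hat Y$ propagates through the chart with a fixed exponential rate. Evaluation at a sufficiently small $x$ gives the equivalence.
\end{proof}

\subsection{Asymptotics on a vertical line}

\begin{Proposition}\label{vertical}
Let $d$ be a block. Near every $\theta\in\mathcal H_d$ outside a proper algebraic subset there is a branch with $Y\approx\hat Y$.
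\end{Proposition}

\begin{proof}
We use induction on the rank. In rank one the particles form a tree. The flows $x_{ij}>0$ on its edges are determined by $\theta$, and $\Psi_d$ is a unit vector times $\prod x_{ij}^k/\Gamma(k+1)$. The critical point is $t_{ij}=1/x_{ij}$, and the claim is Stirling's expansion.

Let $\rk d\ge2$. We follow a general segment from the boundary of $\mathcal H_d$ to $\theta$. Near a wall write $\Psi_d=(1+O(s))|s|^{kL_\gamma}v_\pm$. Proposition \ref{wall} and continuation in $k$ give $v_\pm=v_0+v'_\pm$, where $L_\gamma v_0=0$, $L_\gamma v'_\pm=Ev'_\pm$ and
\begin{equation}\label{jump}
v'_\pm=\pm\frac{\sin\pi kE_\pm}{\sin\pi kE}\,\frac{[\Psi_\gamma,\Psi_{\gamma'}](\theta^0)}{\Gamma(kE+1)} .
\end{equation}

\emph{Entering the cone.} At the boundary point we may assume that $E_+=E$ and $E_-=0$. As $\Psi_d=0$ outside, $v_0=0$.

The branches for $\gamma$ and $\gamma'$ given by induction are still simple at a general point of the wall. To see this, vary an entry $a^\ell_j$ not selected by $\gamma$. Only the particles of leg $\ell$ move, and they stay bounded. Indeed, reflections along this leg bring the selected entries to the end, after which the equations do not involve $a^\ell_j$, and we can reflect back. Each leg offers such a direction transversal to the wall in $\mathcal T_\gamma$. Any two particles are both off some leg, so they stay distinct. By Proposition \ref{arc} these branches are also nondegenerate there.

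Now shift a set of particles of charge $\gamma$ by $\tau/s$. Up to a constant, $S$ is holomorphic at $s=0$ with value $S_\gamma+S_{\gamma'}+\tau-E\log\tau$, and $\omega\,d\tau/s\to[\omega_\gamma,\omega_{\gamma'}]\,d\tau/\tau$. The implicit function theorem gives a branch for small $s>0$ with $\tau\to E$. For this branch $\hat Y(0)$ is $[\hat Y_\gamma,\hat Y_{\gamma'}]$ times the normalized saddle point expansion of
\[
\frac1{2\pi i}\int e^{k\tau}\tau^{-kE-1}d\tau=\frac{k^{kE}}{\Gamma(kE+1)} .
\]
Since $D=D_\gamma+D_{\gamma'}+E$, formula \eqref{jump}, induction and Stirling's expansion give $v\approx\hat Y(0)$. Thus $Y\approx\hat Y$ by Lemma \ref{chart}.

\emph{Continuation.} The branch is algebraic, so the relation propagates except at finitely many points of the segment. Let $s=0$ be one of them, approached from $s<0$, with a root of $|s|$ as chart. If it is not an active point of a wall, then $v'_\pm=0$. If it is, then $0<E_\pm<E$, since the point is interior. The quotient of sines in \eqref{jump} is then exponentially small on our line. In either case $v'_\pm$ is exponentially small in the normalization of $Y$.

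Suppose that the $t_{ij}$ were unbounded. No vertex is then light for $V$, and by Step 2 above the children of $V$ are blocks on which $\theta^0$ vanishes. They must be $\gamma$ and $\gamma'$, at distance $\sim E/s$ by \eqref{bethe}. Hence $\phi'\sim E/s$, and the unit vector $\hat Y_0(0)$ lies in the $E$-eigenspace of $L_\gamma$. This contradicts $v\approx\hat Y(0)$ and the smallness of $v'_-$. So the $t_{ij}$ are bounded and $H$ has a positive limit.

Further, $s\phi'(s)$ is an eigenvalue of an analytic symmetric matrix, so $\phi$ is analytic in $s$ by Rellich's theorem. Equation \eqref{Y} determines $\hat Y$ from $\hat Y(0)$, so $\hat Y$ is a power series in $s$ as well. Continuing $t$ along a half-circle gives a branch for $s>0$ with the same $\phi$ and $\hat Y$. Since $v_+-v_-$ is exponentially small in the normalization of $Y$, Lemma \ref{chart} gives $Y\approx\hat Y$ for $s>0$.
\end{proof}

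\subsection{Uniform asymptotics and positivity}
We can now prove the main result.

\begin{Theorem}\label{main}
Let $d$ be the block of rank $N$ and $\mathcal K$ a compact set of generic pairs. For all $\theta\in\mathcal H_d$ outside a proper algebraic subset with $(a^1,a^2)$ in a neighbourhood of $\mathcal K$, there is a critical point of $S$ with $H>0$ such that
\[
Z_d(\theta)=\Big(\frac k{2\pi}\Big)^{(n-1)/2}k^{-kD}H^{-1/2}e^{k\phi}\big(1+O(1/k)\big)\qquad\text{as }k\to\infty,
\]
uniformly in $\theta$.
\end{Theorem}

\begin{proof}
By \eqref{ode} we must show that $z=H^{1/2}\langle\Omega,Y\rangle=1+O(1/k)$. By Lemma \ref{algebra}(2), the corresponding formal series is $\hat z=\sum A_j[1]k^{-j}$, which begins with $1$.

Compactify the real algebraic set of branches in the variable $Q$ and resolve singularities \cite{Hi}. The part over $\mathcal K$ and the closure of $\mathcal H_d$ is compact. Around each of its points the coordinate orthants are charts, after substituting squares for the coordinates. Let $M$ bound the orders of the poles of $H^{1/2}\Omega$. Since there are finitely many divisors, we can fix $\sigma$ so large that $\sigma\lambda\ge M$ for all positive eigenvalues $\lambda$ of all $R_i$. By Proposition \ref{vertical} and compactness, it suffices to prove the estimate near $x=0$ in a chart with $Y\approx\hat Y$.

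Decompose $v=\sum v_\lambda$ according to the joint eigenvalues $\lambda=(\lambda_1,\dots,\lambda_m)$ of the $R_i$. By Lemma \ref{chart}, on the line $\Ree k=\sigma$ we have
\begin{equation}\label{rest}
z-\hat z^{\rm tr}=\sum_\lambda x^{k\lambda}g_\lambda(x,k),
\end{equation}
where each $(x_1\cdots x_m)^Mg_\lambda$ is holomorphic and exponentially small on a polydisc. We shall use that a bounded holomorphic function on a half-plane vanishes if it is exponentially small on the boundary.

Fix $i$ and small positive values of the other coordinates. Let $\lambda_*\le0$ be the least $\lambda_i$ with $v_\lambda\not\equiv0$. Then $x_i^{-k\lambda_*}Y$ is bounded on the line, uniformly in $x_i$. By Lemma \ref{growth} and the Phragm\'en--Lindel\"of principle, the same holds for $\Ree k\ge\sigma$. Its limit $Y_*(k)$ as $x_i\to0$ is therefore bounded and holomorphic in the half-plane. If $\lambda_*<0$, then $Y_*$ is exponentially small on the line and vanishes, a contradiction. So only exponents with all $\lambda_i\ge0$ occur.

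The part of $Y$ with $\lambda_i=0$ is a holomorphic solution of the equation in $x_i$ with initial value $Y_*$. Its Taylor coefficients are rational matrices in $k$ applied to $Y_*$. The polar coefficients in $x_i$ of the corresponding part of $z$ have the same form. They are exponentially small on the line by \eqref{rest}, because $\hat z^{\rm tr}$ has no poles. After clearing denominators, we conclude that they vanish. The powers $x^{k\lambda}$ are linearly independent over the meromorphic functions for nonreal $k$. Thus $g_\lambda$ has no pole in $x_i$ when $\lambda_i=0$.

If $\lambda_i>0$, the factor $x_i^{k\lambda_i}$ compensates the pole by the choice of $\sigma$. By the maximum principle, \eqref{rest} is thus exponentially small uniformly for small positive $x$. So $k(z-1)$ is uniformly bounded on the line. A last application of the Phragm\'en--Lindel\"of principle gives the same bound for $\Ree k\ge\sigma$.
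\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
We may assume that $a$ and $b$ have sum zero. By \eqref{langen}, the function $J_k(a,i\xi)J_k(b,i\xi)$ is square integrable for $|\Delta(\xi)|^{2k}d\xi$ on $\sum\xi_i=0$. Take the triple $(a,b,(-c_N,\dots,-c_1))$. The Plancherel theorem \cite{dJ} and Proposition \ref{kernel} show that $\delta_a*_k\delta_b$ has the density
\[
c_k'\,\frac{\Delta(c)}{(\Delta(a)\Delta(b))^{2k-1}}\,Z_d(\theta),\qquad c'_k>0 .
\]
It vanishes outside the Horn polytope by Proposition \ref{wall}(3) and \eqref{ode}. Inside, Theorem \ref{main} gives the stated form, which is positive for large $k$.

For special $(a,b)$, the exceptional algebraic set may contain the whole polytope. In that case approach a point $(a,b,c)$ off the walls along a general segment. As in the proof of Proposition \ref{vertical}, $H$ has a positive limit and $\phi$ a finite one, locally uniformly off the walls. The estimate passes to the limit, as do positivity and \eqref{product}. The total mass is $1$ by \eqref{product} at $\xi=0$.
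\end{proof}

\begin{Example}[the rank one case]
For $N=2$ we have $n=5$ and $D=4$. Let $x,y,z$ be the gaps of $a,b,c$, and let $F$ be the area of the triangle with these sides. The classical product formula for Bessel functions has a density proportional to $zF^{2k-2}/(xy)^{2k-1}$. Comparison with Theorem \ref{main} shows that $e^\phi$ and $H^{1/2}$ are both constant multiples of $F^2$.
\end{Example}

\end{document}
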